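\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Problem}[Theorem]{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The Skolem--Mahler--Lech theorem over a difference field]{The Skolem--Mahler--Lech Theorem\\ over an Arbitrary Difference Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B37; 12H10; 37P20}

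\begin{abstract}
Let $K$ be a field of characteristic zero, and let $\sigma$ be any endomorphism of $K$. We show that for $a_1,\ldots,a_m,b_1,\ldots,b_m\in K$, the set of integers $n\geq 0$ such that
\[
a_1\sigma^n(b_1)+\cdots+a_m\sigma^n(b_m)=0
\]
is the union of a finite set and finitely many arithmetic progressions. We obtain the same conclusion for the zeros of a skew linear recurrence over $K$, or over a division algebra of finite dimension over its center $K$. This was known when the coefficients have finite $\sigma$-orbits, and A.~Duarte asked what could replace that hypothesis. We find that no hypothesis is needed. Our main tool is an embedding theorem: the ring generated by finitely many $\sigma$-orbits embeds in a $p$-adic field in such a way that every orbit becomes a piecewise analytic function of $n$. Using this embedding we also extend the dynamical Mordell--Lang theorem for \'etale maps to $\sigma$-semilinear \'etale maps.
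\end{abstract}

\maketitle

\section{Introduction}

The theorem of Skolem \cite{Skolem}, Mahler \cite{Mahler} and Lech \cite{Lech} describes the zeros of a linear recurrence over a field of characteristic zero. Up to a finite set, they form a finite union of arithmetic progressions. The theorem has been extended to automorphisms of affine varieties \cite{Bell}, to \'etale endomorphisms of varieties \cite{BGT}, and to ideals in finitely generated algebras \cite{BL}. There is an analog in positive characteristic \cite{Derksen}. In each of these results the map being iterated is linear over the ground field, or is a morphism over that field.

In this paper we let the map move the ground field. Throughout, $K$ is a field of characteristic zero and $\sigma:K\to K$ is a field endomorphism. Such a pair is called a \emph{difference field}. We do not assume that $K$ is finitely generated or that $\sigma$ is surjective. Rings have a $1$, and they are commutative except for the algebra $\Lambda$ below. We write $\N=\{0,1,2,\ldots\}$, and we apply $\sigma$ to tuples and matrices entry by entry.

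\begin{Definition}
A subset of $\N$ is called an \emph{SML set} whenever it is the union of a finite set and finitely many progressions $r+L\N$ with $r\geq 0$, $L\geq 1$.
\end{Definition}

The SML sets are closed under finite intersections, finite modifications and shifts.

\begin{Definition}
Let $V$ be a vector space over $K$. An additive map $T:V\to V$ is called \emph{semilinear} whenever $T(cv)=\sigma(c)T(v)$ for all $c\in K$ and $v\in V$.
\end{Definition}

\begin{Definition}[{\cite[equation (1)]{Duarte}}]\label{def:skew}
Let $\Lambda$ be a ring with an endomorphism $\sigma$. A sequence $(s_n)_{n\in\N}$ in $\Lambda$ is called a \emph{skew linear recurrence} whenever there exist $\ell\geq 1$ and $a_1,\ldots,a_\ell\in\Lambda$ such that
\[
s_n=a_1\sigma(s_{n-1})+a_2\sigma^2(s_{n-2})+\cdots+a_\ell\sigma^\ell(s_{n-\ell}),\qquad n\geq \ell .
\]
\end{Definition}

Suppose that $\Lambda$ is a field of characteristic zero, or a finite-dimensional algebra over one, and that $\sigma$ is an automorphism. Duarte showed that the zeros of a skew linear recurrence form an SML set, provided that $a_1,\ldots,a_\ell$ have finite $\sigma$-orbits \cite[Theorems 3, 12]{Duarte}. Under this proviso the recurrence splits into finitely many ordinary ones. In \cite[Question 2]{Duarte} he asked which hypotheses on an automorphism of infinite order can take the place of the proviso. He also asked when $\{n\mid T^nv\in W\}$ is an SML set, for a subspace $W$ and a map $T$ that is semilinear or, more generally, twisted by a $\sigma$-derivation.

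The classical argument begins by embedding a finitely generated ring in $\Z_p$ \cite{Lech,Cassels}. This step is not available here, because a single $\sigma$-orbit need not lie in a finitely generated field. For instance, the orbit could be $\sqrt{x},\sqrt{x+1},\sqrt{x+2},\ldots$, or it could have infinite transcendence degree. Moreover, an embedding is of use only if it controls the whole orbit.

We obtain the following results. For a finite set $S\subseteq K$ and almost every prime $p$, we embed a $\sigma$-stable ring containing $S$ in a finite unramified extension of $\Z_p$, so that each orbit is an analytic function of $n$ on the residue classes of a fixed modulus (Theorem~\ref{thm:embed}). We deduce that the orbit of a point of $K^m$ under $\sigma$ meets a hypersurface at an SML set of times (Theorem~\ref{thm:orbit}). We prove the same for every semilinear map on a finite-dimensional space (Theorem~\ref{thm:semi}), and we remove the proviso on skew linear recurrences (Corollary~\ref{cor:skew}). For fields, and for division algebras of finite dimension over their center, this answers the first part of Duarte's question and the semilinear case of the second part. We do not treat nonzero $\sigma$-derivations. Finally we replace semilinear maps by semilinear \'etale maps of varieties (Theorem~\ref{thm:etale}). For $\sigma={\rm id}$ this is the \'etale theorem of Bell, Ghioca and Tucker \cite{BGT}. The last section contains some problems.

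Our proof builds on several earlier ideas. The interpolation of orbits is due to Skolem, and to Bell \cite{Bell} in the nonlinear case; we use it in the form given by Poonen \cite{Poonen}. The description of a difference field by a correspondence, and the stabilization of degrees in Section~3, come from difference algebra \cite{Cohn,CH}. Periodic points modulo $p$ come from a theorem of Hrushovski \cite{Hrushovski,Varshavsky}. That theorem was applied to dynamics by Fakhruddin \cite{Fakhruddin}, and Amerik \cite{Amerik} used it to find an invariant $p$-adic disc for a rational self-map of a variety. Her setting corresponds to a finitely generated field $K$. What we add is the passage from a rational map to a correspondence, which may be many-valued and may have fibers of positive dimension. We steer an orbit through those fibers by an analytic function of $n$, and we choose this function generically.

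\section{Analytic sequences}

In this section we collect the $p$-adic facts that we will need. Fix an odd prime $p$ and a finite field $k$ of characteristic $p$. Let $\cO$ be the ring of integers in the unramified extension of $\Q_p$ with residue field $k$. For $c\in k$ let $[c]\in\cO$ be its Teichm\"uller lift. Let $\cO\langle z\rangle$ be the ring of power series over $\cO$ whose coefficients tend to zero, and similarly for several variables. By Strassmann's theorem \cite[Chapter 4]{CasselsLF}, a nonzero element of $\cO\langle z\rangle$ has finitely many zeros in $\cO$.

\begin{Definition}
For an integer $L\geq1$, let $\cA_L$ be the set of sequences $(c_n)_{n\in\N}$ in $\cO$ for which there exist $g_0,\ldots,g_{L-1}\in\cO\langle z\rangle$ such that
\[
c_{r+Lj}=g_r(j),\qquad 0\leq r<L,\quad j\in\N .
\]
\end{Definition}

\begin{Lemma}\label{lem:A}
For $L\geq 1$ we have the following.
\begin{enumerate}
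\item[(i)] $\cA_L$ is an $\cO$-algebra. It is stable under the shift $(c_n)\mapsto(c_{n+1})$, and $\cA_L\subseteq\cA_{L'}$ whenever $L$ divides $L'$.
\item[(ii)] Let $c\in\cA_L$. Then the reduction $\bar c_n\in k$ is periodic in $n$ with period $pL$, and $(c_n-[\bar c_n])\in p\cA_{pL}$.
\item[(iii)] Let $c\in(p\cA_L)^m$, and let $f_n\in\cO[[t_1,\ldots,t_m]]$ be periodic in $n$ with period $L$. Then $(f_n(c_n))\in\cA_L$.
\item[(iv)] For $c\in\cA_L$ the set $\{n\mid c_n=0\}$ is an SML set.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The ring $\cO\langle z\rangle$ is stable under the substitutions $z\mapsto i+jz$ for $i,j\in\Z$.

(ii) For $g\in\cO\langle z\rangle$ and $i\in\Z$ we have $g(i+pz)-g(i)\in p\cO\langle z\rangle$.

(iii) A series over $\cO$, evaluated at elements of $p\cO\langle z\rangle$, converges in $\cO\langle z\rangle$.

(iv) By Strassmann's theorem, on each residue class modulo $L$ the sequence vanishes identically or has finitely many zeros.
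\end{proof}

\begin{Proposition}[{\cite[Theorem 1]{Poonen}}]\label{prop:poonen}
Let $G\in\cO\langle t_1,\ldots,t_m\rangle^m$ be congruent to the identity map modulo $p$. Then there exists $g\in\cO\langle t_1,\ldots,t_m,z\rangle^m$ such that $g(t,j)$ is the $j$th iterate of $G$ for all $j\in\N$.
\end{Proposition}

We apply this to a recursion that is driven by an analytic sequence. Let $\xi$ be a $d$-tuple of variables and $\eta$ an $e$-tuple of variables.

\begin{Lemma}\label{lem:driven}
Let $\Phi_n\in\cO[[\xi,\eta]]^d$ be periodic in $n\in\N$ with period $N$. Assume that for all $n$,
\begin{equation}\label{eq:hyp}
\Phi_n(0,0)\in(p\cO)^d,\qquad \frac{\partial\Phi_n}{\partial\xi}(0,0)\in{\rm GL}_d(\cO).
\end{equation}
Pick $(\eta_n)\in(p\cA_N)^e$ and $\xi_0\in(p\cO)^d$, and define $\xi_{n+1}=\Phi_n(\xi_n,\eta_n)$. Then $(\xi_n)\in(p\cA_L)^d$, where $L=Np^2|{\rm GL}_d(k)|$.
\end{Lemma}

\begin{proof}
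For $0\leq r<N$ write $\eta_{r+Nj}=pg_r(j)$ with $g_r\in\cO\langle z\rangle^e$. Define a map
\[
H_r(t,z)=\bigl(p^{-1}\Phi_r(pt,pg_r(z)),\,z\bigr).
\]
By \eqref{eq:hyp} its components lie in $\cO\langle t,z\rangle$, and modulo $p$ it has the form $(M_rt+c_r(z),z)$ with $M_r\in{\rm GL}_d(k)$ and $c_r\in k[z]^d$. It sends $(\xi_{r+Nj}/p,\,j)$ to $(\xi_{r+1+Nj}/p,\,j)$.

Let $G$ be the composition $H_{N-1}\circ\cdots\circ H_0$ followed by $(t,z)\mapsto(t,z+1)$. Then
\[
G^j(\xi_0/p,\,0)=(\xi_{Nj}/p,\,j),\qquad j\in\N .
\]
Abbreviate $h=|{\rm GL}_d(k)|$. Modulo $p$ we have $G\equiv(Mt+c(z),z+1)$ for some $M\in{\rm GL}_d(k)$ and $c\in k[z]^d$. Hence there exist $c',c''\in k[z]^d$ such that
\[
G^p\equiv(M^pt+c'(z),z),\qquad G^{ph}\equiv(t+c''(z),z),\qquad G^{p^2h}\equiv(t,z).
\]
Apply Proposition~\ref{prop:poonen} to $G^{p^2h}$. We find that for $0\leq i<p^2h$, the function $j\mapsto \xi_{Ni+Lj}/p$ is given by an element of $\cO\langle z\rangle^d$. Composing with $H_0,\ldots,H_{r-1}$, we get the same for $j\mapsto\xi_{r+Ni+Lj}/p$ with $0\leq r<N$.
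\end{proof}

Note that the modulus $L$ does not depend on $\xi_0$ or $(\eta_n)$. Next we recall how power series arise from \'etale coordinates.

\begin{Lemma}\label{lem:coord}
Let $\mathcal Y$ be a scheme of finite type over $\Z$, and let $\bar y\in\mathcal Y(k)$. Let $t=(t_1,\ldots,t_m)$ be functions near $\bar y$ that define an \'etale map to $\mathbb A^m_\Z$.
\begin{enumerate}
\item[(i)] The map $y\mapsto t(y)-[t(\bar y)]$ is a bijection from the set of lifts $y\in\mathcal Y(\cO)$ of $\bar y$ onto $(p\cO)^m$. We call its value the coordinates of $y$.
\item[(ii)] Each function $f$ regular at $\bar y$ has an expansion $\hat f$, a power series over $\cO$ in $m$ variables, such that $f(y)$ is the value of $\hat f$ at the coordinates of $y$.
\item[(iii)] Assume that $\mathcal Y$ is integral and $f\neq0$. Then the zero set of $\hat f$ in $(p\cO)^m$ is closed and has empty interior.
\end{enumerate}
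\end{Lemma}

\begin{proof}
(i), (ii) Since $t$ is \'etale, the completed local ring of $\mathcal Y_\cO$ at $\bar y$ is the power series ring over $\cO$ in the elements $t_i-[t_i(\bar y)]$.

(iii) The local ring of $\mathcal Y_\cO$ at $\bar y$ is noetherian, and it is faithfully flat over the local ring of $\mathcal Y$. So the latter injects into the completion, and $\hat f\neq0$. Suppose that $\hat f$ vanishes on a ball $c+p^j\cO^m$. Applying Strassmann's theorem one variable at a time, we get $\hat f(c+p^jt)=0$ as a series, so $\hat f(c+t)=0$. Translation by $c\in(p\cO)^m$ is an automorphism of the power series ring, so $\hat f=0$, a contradiction.
\end{proof}

\section{A tower of fields}

From now until the end of Section~6 we fix a finite set $S\subseteq K$. In this section we enlarge $S$ to a tuple $a$, such that all algebraic relations among $a,\sigma(a),\sigma^2(a),\ldots$ come from relations between consecutive terms.

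\begin{Lemma}\label{lem:tower}
There exists a finite tuple $a$ in $K$ that contains $S$ and has the following property. Define
\[
F_m=\Q\bigl(a,\sigma(a),\ldots,\sigma^m(a)\bigr),\qquad m\in\N .
\]
Then for $m\geq1$ the fields $F_m$ and $\sigma^m(F_1)$ are linearly disjoint over $\sigma^m(F_0)$.
\end{Lemma}

\begin{proof}
Let the tuple $c$ list $S$, and put $E_m=\Q(c,\sigma(c),\ldots,\sigma^m(c))$. The extension $\sigma(E_{m+1})/\sigma(E_m)$ is isomorphic to $E_{m+1}/E_m$. Moreover
\begin{equation}\label{eq:comp}
\sigma(E_m)\subseteq E_{m+1},\qquad E_{m+2}=E_{m+1}\cdot\sigma(E_{m+1}).
\end{equation}
Therefore the transcendence degree of $E_{m+1}/E_m$ is nonincreasing in $m$. Say it is equal to $e$ for all $m\geq m_0$. Choose a subtuple $c'$ of $c$ such that $\sigma^{m_0+1}(c')$ is a transcendence basis of $E_{m_0+1}/E_{m_0}$. By \eqref{eq:comp} and induction, the degrees
\[
\delta_m=\bigl[E_{m+1}:E_m(\sigma^{m+1}(c'))\bigr],\qquad m\geq m_0,
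\]
are finite and nonincreasing. Since $c'$ has $e$ entries, $\sigma^{m+1}(c')$ is algebraically independent over $E_m$ for $m\geq m_0$. Choose $m_1\geq m_0$ such that $\delta_m=\delta_{m_1}$ for all $m\geq m_1$.

Put $a=(c,\sigma(c),\ldots,\sigma^{m_1}(c))$, so that $F_m=E_{m_1+m}$. Fix $m\geq1$ and abbreviate $v=\sigma^{m_1+m+1}(c')$. The tuple $v$ is algebraically independent over $F_m$, so $F_m$ and $\sigma^m(F_0)(v)$ are linearly disjoint over $\sigma^m(F_0)$. Also $F_{m+1}=F_m\cdot\sigma^m(F_1)$ and
\[
\bigl[\sigma^m(F_1):\sigma^m(F_0)(v)\bigr]=\delta_{m_1}=\delta_{m_1+m}=\bigl[F_{m+1}:F_m(v)\bigr].
\]
So $F_m(v)$ and $\sigma^m(F_1)$ are linearly disjoint over $\sigma^m(F_0)(v)$. These two facts give the assertion, by transitivity of linear disjointness.
\end{proof}

Fix $a$ and $F_m$ as in Lemma~\ref{lem:tower}. Let $d$ and $d+e$ be the transcendence degrees of $F_0$ and $F_1$ over $\Q$. Fix a transcendence basis $x=(x_1,\ldots,x_d)$ of $F_0$ over $\Q$. Observe that $\sigma(x)$ lies in $F_1$ and is algebraically independent.

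\begin{Lemma}\label{lem:u}
There exists an $e$-tuple $u$ in $F_1$ such that each of $(x,u)$ and $(\sigma(x),u)$ is a transcendence basis of $F_1$ over $\Q$.
\end{Lemma}

\begin{proof}
We choose the entries of $u$ in turn. Suppose that $u_1,\ldots,u_i$ have been chosen and $i<e$. The elements of $F_1$ that are algebraic over $\Q(x,u_1,\ldots,u_i)$ form a proper subfield. So do those that are algebraic over $\Q(\sigma(x),u_1,\ldots,u_i)$. A group is never the union of two proper subgroups, so we may take $u_{i+1}$ outside both subfields.
\end{proof}

\section{The ring $R$}

In this section we define a $\sigma$-stable subring $R$ of $K$, and we describe the homomorphisms from $R$ to other rings.

The extension $F_0/\Q(x)$ is finite and separable; let $D$ be its degree. Hence there exists a nonzero $h\in\Z[x]$ such that the ring
\[
A=\Z[x,a,h^{-1}]
\]
is \'etale over $\Z[x,h^{-1}]$ and free of rank $D$ as a module. The ring generated by $A$, $\sigma(A)$, $u$ is finitely generated and has fraction field $F_1$. By Lemma~\ref{lem:u}, this field is finite and separable over both $\Q(x,u)$ and $\Q(\sigma(x),u)$. After inverting one nonzero element, we obtain a finitely generated ring $B\subseteq F_1$ such that
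\begin{equation}\label{eq:B}
B\ \text{is \'etale over both}\ \Z[x,u]\ \text{and}\ \Z[\sigma(x),u].
\end{equation}
A homomorphism between \'etale algebras is \'etale. Therefore $B$ is \'etale over each of the polynomial rings $A[u]$ and $\sigma(A)[u]$.

\begin{Definition}
For $m\geq1$ let $R_m$ be the subring of $K$ generated by $B,\sigma(B),\ldots,\sigma^{m-1}(B)$. Let $R=\bigcup_m R_m$.
\end{Definition}

The ring $R$ is countable and $\sigma$-stable, and it contains $S$. The ring $R_m$ contains $\sigma^m(A)$ and has fraction field $F_m$.

\begin{Lemma}\label{lem:R}
For $m\geq 1$ we have the following.
\begin{enumerate}
\item[(i)] Multiplication is an isomorphism $R_m\otimes_{\sigma^m(A)}\sigma^m(B)\to R_{m+1}$.
\item[(ii)] The elements $x,u,\sigma(u),\ldots,\sigma^{m-1}(u)$ define an \'etale map $\Spec R_m\to\mathbb A_\Z^{d+me}$.
\item[(iii)] $R_m$ is smooth over each of $A$ and $\sigma^m(A)$.
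\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The map is surjective by construction. Since $\sigma^m(B)$ is flat over $\sigma^m(A)$, the domain of the map embeds in $F_m\otimes_{\sigma^m(A)}\sigma^m(B)$. This in turn embeds in $F_m\otimes_{\sigma^m(F_0)}\sigma^m(F_1)$, which embeds in $K$ by Lemma~\ref{lem:tower}.

(ii), (iii) These hold for $R_1=B$, and we proceed by induction. By (i) and base change, $R_{m+1}$ is \'etale over the polynomial ring $R_m[\sigma^m(u)]$. This gives (ii) and smoothness over $A$. By (i) and induction, $R_{m+1}$ is smooth over $\sigma^m(B)$, which is smooth over $\sigma^{m+1}(A)$.
\end{proof}

\begin{Definition}
Let $C$ be a ring. A \emph{path of length $m$ in $C$} is a sequence of ring homomorphisms $\beta_0,\ldots,\beta_{m-1}:B\to C$ such that
\[
\beta_n\circ\sigma=\beta_{n+1}\quad\text{on } A,\qquad 0\leq n<m-1.
\]
Infinite paths are defined in the same way. The \emph{vertices} of a path of length $m$ are the $m+1$ homomorphisms $\beta_0,\ldots,\beta_{m-1},\beta_{m-1}\circ\sigma$ from $A$ to $C$.
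\end{Definition}

\begin{Proposition}\label{prop:path}
The rule $\beta_n=\iota\circ\sigma^n|_B$ gives a bijection from the homomorphisms $\iota:R_m\to C$ to the paths of length $m$ in $C$. It also gives a bijection from the homomorphisms $\iota:R\to C$ to the infinite paths in $C$.
\end{Proposition}

\begin{proof}
Use Lemma~\ref{lem:R}(i), the universal property of the tensor product, and induction on $m$.
\end{proof}

\section{A periodic path modulo $p$}

Our next goal is to find a periodic path in a finite field. We will use the following theorem of Hrushovski \cite{Hrushovski}, for which Varshavsky gave a geometric proof.

\begin{Proposition}[{\cite[Theorem 0.1]{Varshavsky}}]\label{prop:HV}
Let $X_0$, $Y_0$ be irreducible schemes of finite type over $\Fp$, with $X_0$ defined over $\mathbb F_q$. Let $c_1,c_2:Y_0\to X_0$ be dominant morphisms. Then for all sufficiently large $j$ there exists $y\in Y_0(\Fp)$ such that $c_2(y)$ is the image of $c_1(y)$ under the $q^j$-power Frobenius map.
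\end{Proposition}

\begin{Proposition}\label{prop:periodic}
For all but finitely many primes $p$, there exist a finite field $k$ of characteristic $p$ and an infinite path $(\bar\beta_n)$ in $k$ that is periodic in $n$.
\end{Proposition}

\begin{proof}
The ring $R_D$ is a finitely generated domain of characteristic zero, so $R_D/pR_D\neq0$ for all but finitely many $p$. Fix such a prime. By Proposition~\ref{prop:path} there exists a path of length $D$ in $\Fp$. Its $D+1$ vertices are points of $X=\Spec(A\otimes\Fp)$.

The scheme $X$ is smooth over $\Fp$, so its irreducible components are its connected components. There are at most $D$ of them, since $A\otimes\Fp$ is free of rank $D$ over the domain $\Fp[x,h^{-1}]$. Thus two of the vertices lie in the same component $X_0$. The portion of the path between them is a point of $Y=\Spec(R_\ell\otimes\Fp)$ for some $\ell\geq1$. Let $Y_0$ be the component of the smooth scheme $Y$ that contains this point.

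Let $c_1,c_2:Y\to X$ send a path to its first and last vertex. These maps send $Y_0$ into $X_0$. They are smooth by Lemma~\ref{lem:R}(iii), hence open, so their restrictions $Y_0\to X_0$ are dominant. By Proposition~\ref{prop:HV} there exist a power $Q$ of $p$ and a path $\bar\beta_0,\ldots,\bar\beta_{\ell-1}$ in $\Fp$ such that
\[
\bar\beta_{\ell-1}(\sigma(b))=\bar\beta_0(b)^Q,\qquad b\in A .
\]
Define $\bar\beta_{n+\ell}(b)=\bar\beta_n(b)^Q$ for $n\in\N$ and $b\in B$. The result is an infinite path. Since $B$ is finitely generated, the images of $\bar\beta_0,\ldots,\bar\beta_{\ell-1}$ lie in a finite field $k$. The $Q$th power map is an automorphism of $k$ of finite order, so the path lies in $k$ and is periodic.
\end{proof}

\section{An embedding of $R$}

In this section we lift the periodic path to characteristic zero. We first display a family of lifts, and then we show that most members of the family are injective on $R$.

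Fix an odd prime $p$, a field $k$, and a path $(\bar\beta_n)$ as in Proposition~\ref{prop:periodic}. Let $N$ be a period of the path. Take $\cO$ as in Section~2, and put $L=Np^2|{\rm GL}_d(k)|$.

Apply Lemma~\ref{lem:coord} to $\Spec B$, the point $\bar\beta_n$, and the functions $(x,u)$. A lift $\beta_n:B\to\cO$ of $\bar\beta_n$ has coordinates
\[
\xi_n=\beta_n(x)-[\bar\beta_n(x)],\qquad \eta_n=\beta_n(u)-[\bar\beta_n(u)] .
\]
Each $b\in B$ has an expansion $\hat b_n\in\cO[[\xi,\eta]]$, which is periodic in $n$ with period $N$ and satisfies
\begin{equation}\label{eq:expand}
\beta_n(b)=\hat b_n(\xi_n,\eta_n).
\end{equation}

\begin{Definition}
Let $\Phi_n\in\cO[[\xi,\eta]]^d$ be the expansion of $\sigma(x)$ at $\bar\beta_n$, minus the constant $[\bar\beta_{n+1}(x)]$.
\end{Definition}

\begin{Lemma}\label{lem:Phi}
The series $\Phi_n$ are periodic with period $N$ and satisfy \eqref{eq:hyp}. A sequence of lifts $(\beta_n)$ is a path if and only if $\xi_{n+1}=\Phi_n(\xi_n,\eta_n)$ for all $n\in\N$.
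\end{Lemma}

\begin{proof}
Periodicity is clear. We have $\Phi_n(0,0)\equiv0\pmod p$ since $\bar\beta_n(\sigma(x))=\bar\beta_{n+1}(x)$. By \eqref{eq:B}, both $(x,u)$ and $(\sigma(x),u)$ are \'etale coordinates on $\Spec B$. So the Jacobian matrix of $(\xi,\eta)\mapsto(\Phi_n(\xi,\eta),\eta)$ at the origin is invertible over $\cO$. This matrix is block triangular, and \eqref{eq:hyp} follows.

The homomorphisms $\beta_n\circ\sigma$ and $\beta_{n+1}$ from $A$ to $\cO$ agree modulo $p$. Since $A$ is \'etale over $\Z[x]$, they are equal if and only if they agree on $x$. This is the stated equation.
\end{proof}

\begin{Definition}
Let $\mathcal P=(p\cO)^d\times(p\cO\langle z\rangle)^e$. This is a complete metric space, where the norm of a series is the largest absolute value of a coefficient. For $\pi=(\xi_0,g)\in\mathcal P$ define
\[
\eta_n=g(n),\qquad \xi_{n+1}=\Phi_n(\xi_n,\eta_n),\qquad n\in\N .
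\]
By Lemma~\ref{lem:Phi} these are the coordinates of an infinite path in $\cO$. Let $\iota_\pi:R\to\cO$ be the corresponding homomorphism from Proposition~\ref{prop:path}.
\end{Definition}

\begin{Lemma}\label{lem:analytic}
For $\pi\in\mathcal P$ and $r\in R$, the sequence $\bigl(\iota_\pi(\sigma^n(r))\bigr)_{n\in\N}$ is contained in $\cA_L$.
\end{Lemma}

\begin{proof}
We have $(\eta_n)\in(p\cA_1)^e$, so $(\xi_n)\in(p\cA_L)^d$ by Lemma~\ref{lem:driven}. For $r\in B$ the assertion now follows from \eqref{eq:expand} and Lemma~\ref{lem:A}(iii). By Lemma~\ref{lem:A}(i), the elements $r$ that satisfy the assertion form a $\sigma$-stable subring of $R$. This subring contains $B$, so it is $R$.
\end{proof}

\begin{Lemma}\label{lem:baire}
There exists $\pi\in\mathcal P$ such that $\iota_\pi$ is injective.
\end{Lemma}

\begin{proof}
Pick a nonzero $r\in R$, and choose $m$ with $r\in R_m$. Apply Lemma~\ref{lem:coord} to $\Spec R_m$, the point $(\bar\beta_0,\ldots,\bar\beta_{m-1})$, and the functions in Lemma~\ref{lem:R}(ii). We find that $\iota_\pi(r)=\hat r(\lambda(\pi))$, where
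\[
\lambda:\mathcal P\to(p\cO)^{d+me},\qquad (\xi_0,g)\mapsto\bigl(\xi_0,g(0),\ldots,g(m-1)\bigr).
\]
By Lemma~\ref{lem:coord}(iii) the zero set of $\hat r$ is closed and has empty interior.

The map $\lambda$ is $\cO$-linear and continuous. It is also open, because by Lagrange interpolation $\lambda(p^j\mathcal P)$ contains $(m-1)!\,p^{j+1}\cO^{d+me}$ for all $j\in\N$. Hence $\{\pi\mid\iota_\pi(r)=0\}$ is closed and has empty interior in $\mathcal P$. The ring $R$ is countable, so by the Baire category theorem these sets do not cover $\mathcal P$.
\end{proof}

\begin{Theorem}\label{thm:embed}
Let $\sigma$ be an endomorphism of a field $K$ of characteristic zero, and let $S\subseteq K$ be finite. Then $S$ is contained in a $\sigma$-stable subring $R\subseteq K$ with the following property. For all but finitely many primes $p$, there exist a finite unramified extension $\cO$ of $\Z_p$, an integer $L\geq1$, and an injective homomorphism $\iota:R\to\cO$ such that
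\[
\bigl(\iota(\sigma^n(r))\bigr)_{n\in\N}\in\cA_L\qquad\text{for all } r\in R .
\]
\end{Theorem}

\begin{proof}
Combine Proposition~\ref{prop:periodic} with Lemmas~\ref{lem:analytic} and \ref{lem:baire}.
\end{proof}

\begin{Note}
In general one cannot take $\cO=\Z_p$. Let $K=\Q(t)$, $\sigma(t)=t+1$, and $S=\{t,t^{-1}\}$. Then $\iota(t)+n$ is a unit for all $n\in\N$, so the residue of $\iota(t)$ is not in $\mathbb F_p$.
\end{Note}

Seidenberg \cite{Seidenberg} showed that a finitely generated differential field of characteristic zero embeds in a field of meromorphic functions. Theorem~\ref{thm:embed} yields an analog for difference fields.

\begin{Corollary}
Assume that the field $K$ is generated by finitely many $\sigma$-orbits. Then for all but finitely many $p$ there exist $\cO$ and $L$ such that $K$ embeds in the product of $L$ copies of the fraction field of $\cO\langle z\rangle$, with $\sigma$ acting by
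\[
(g_0,g_1,\ldots,g_{L-1})\mapsto\bigl(g_1,\ldots,g_{L-1},g_0(z+1)\bigr).
\]
\end{Corollary}

\begin{proof}
Let $S$ contain an element of each generating orbit, so that $K$ is the fraction field of $R$. Send $r\in R$ to the series $g_0,\ldots,g_{L-1}$ that interpolate $\iota(\sigma^n(r))$. They are unique by Strassmann's theorem, so this map is a homomorphism that transforms $\sigma$ as stated. For $r\neq0$ we have $g_i(0)=\iota(\sigma^i(r))\neq0$ for all $i$, so the map extends to $K$.
\end{proof}

\section{The Skolem--Mahler--Lech theorem}

We now apply the embedding, first to $\sigma$ itself and then to semilinear maps.

\begin{Theorem}\label{thm:orbit}
Let $\sigma$ be an endomorphism of a field $K$ of characteristic zero. For $b\in K^m$ and $f\in K[t_1,\ldots,t_m]$, the set
\[
\{n\in\N\mid f(\sigma^n(b))=0\}
\]
is an SML set. In particular, so is $\{n\in\N\mid\sum_ia_i\sigma^n(b_i)=0\}$ for all $a_1,\ldots,a_m\in K$.
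\end{Theorem}

\begin{proof}
Let $S$ consist of the entries of $b$ and the coefficients of $f$, and take $\iota$ from Theorem~\ref{thm:embed}. Since $\cA_L$ is an $\cO$-algebra, it contains the sequence $\iota\bigl(f(\sigma^n(b))\bigr)$. The zeros of this sequence form an SML set by Lemma~\ref{lem:A}(iv). They coincide with the zeros of $f(\sigma^n(b))$ because $\iota$ is injective.
\end{proof}

\begin{Theorem}\label{thm:semi}
Let $V$ be a finite-dimensional vector space over $K$, and let $T:V\to V$ be semilinear. Let $v\in V$, and let $W\subseteq V$ be a subspace or, more generally, a Zariski closed subset. Then $\{n\in\N\mid T^nv\in W\}$ is an SML set.
\end{Theorem}

\begin{proof}
Let $V_j$ be the span of $T^j(V)$. Then $V_{j+1}\subseteq V_j$, and $V_{j+1}$ is the span of $T(V_j)$. Choose $j$ such that $V_{j+1}=V_j$. Replacing $V,v,W$ by $V_j,T^jv,W\cap V_j$, we may assume that $T(V)$ spans $V$. Choose a basis, so that $V=K^m$ and $Tw=M\sigma(w)$ with $M\in{\rm GL}_m(K)$.

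Let $Y$ be an $m\times m$ matrix of indeterminates. Extend $\sigma$ to $K[Y]$ by $\sigma(Y)=M^{-1}Y$. This extension is injective, since it is the coefficientwise action of $\sigma$ followed by an invertible linear substitution. So it extends to the field $K(Y)$. For $w\in K(Y)^m$ we have $M\sigma(Yw)=Y\sigma(w)$. Consequently
\[
T^nv=Y\sigma^n(b),\qquad b=Y^{-1}v .
\]
Let $f_1,\ldots,f_s$ be equations for $W$. Apply Theorem~\ref{thm:orbit} over $K(Y)$ to the point $b$ and each polynomial $f_i(Yt)$, and intersect the resulting SML sets.
\end{proof}

\begin{Corollary}\label{cor:skew}
Let $\Lambda$ be a finite-dimensional algebra over a field $K$ of characteristic zero. Let $\sigma$ be a ring endomorphism of $\Lambda$ such that $\sigma(K)\subseteq K$. Then the zeros of every skew linear recurrence in $\Lambda$ form an SML set.

In particular, this holds for every automorphism of a division ring that has characteristic zero and finite dimension over its center.
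\end{Corollary}

\begin{proof}
With the notation of Definition~\ref{def:skew}, define $T:\Lambda^\ell\to\Lambda^\ell$ by
\[
T(w_1,\ldots,w_\ell)=\Bigl(\sum_{j=1}^\ell a_j\sigma(w_j),\ \sigma(w_1),\ldots,\sigma(w_{\ell-1})\Bigr).
\]
This map is semilinear because $K$ is central in $\Lambda$. For $n\geq\ell-1$ define $v_n=(s_n,\sigma(s_{n-1}),\ldots,\sigma^{\ell-1}(s_{n-\ell+1}))$. Then $Tv_n=v_{n+1}$. Apply Theorem~\ref{thm:semi} to $v_{\ell-1}$ and the subspace $w_1=0$. For the last assertion take $K$ to be the center, which every automorphism preserves.
\end{proof}

\begin{Note}
The characteristic must be zero, even for $\sigma={\rm id}$. In $\mathbb F_p(t)$ the recurrence $(1+t)^n-t^n-1$ vanishes exactly when $n$ is a power of $p$ \cite{Lech,Derksen}.
\end{Note}

\begin{Note}
Take $K=\mathbb C(t)$ and $\sigma(t)=t+1$. Corollary~\ref{cor:skew} describes the $n$ for which the rational function $s_n(t)$ is zero. It does not describe the $n$ for which $s_n(0)=0$. The latter question belongs to the Skolem--Mahler--Lech problem for recurrences with polynomial coefficients \cite{BBY,Wibmer}, which we do not settle.
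\end{Note}

\section{Semilinear \'etale maps}

In this section we give a nonlinear version of Theorem~\ref{thm:semi}. For a $K$-scheme $X$ let $X^\sigma$ be its base change along $\sigma$. A point $P\in X(K)$ gives a point $P^\sigma\in X^\sigma(K)$. In affine coordinates, one applies $\sigma$ to the equations of $X$ and to the coordinates of $P$. We use the same notation for morphisms and subschemes.

\begin{Theorem}\label{thm:etale}
Let $\sigma$ be an endomorphism of a field $K$ of characteristic zero. Let $X$ be a scheme of finite type over $K$, and let $\varphi:X^\sigma\to X$ be an \'etale $K$-morphism. Define
\[
T:X(K)\to X(K),\qquad P\mapsto\varphi(P^\sigma).
\]
Then for $P\in X(K)$ and each closed subscheme $W\subseteq X$, the set $\{n\in\N\mid T^nP\in W(K)\}$ is an SML set.
\end{Theorem}

\begin{proof}
We begin with two reductions. Replacing $K$ by the direct limit of $K\xrightarrow{\sigma}K\xrightarrow{\sigma}\cdots$, we may assume that $\sigma$ is an automorphism. An \'etale map pulls back reduced subschemes to reduced subschemes, and the singular locus to the singular locus. So we may assume that $X$ is reduced, and then $\varphi$ restricts to \'etale maps for the smooth locus and for the reduced singular locus. The orbit of $P$ lies in one of the two. By induction on dimension we may assume that $X$ is smooth.

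Put $\tau=\sigma^{-1}$ and $\psi=\varphi^\tau:X\to X^\tau$. The points $P_n=(T^nP)^{\tau^n}$ of $X^{\tau^n}$ satisfy
\[
P_0=P,\qquad P_{n+1}=\psi^{\tau^n}(P_n).
\]
Moreover $T^nP$ lies in $W$ if and only if $P_n$ lies in $W^{\tau^n}$.

Next we pass to a model. Choose a finitely generated ring $A_0\subseteq K$ and a smooth $A_0$-scheme $\cX$ of finite type that is a model of $X$, such that $W$ extends to a closed subscheme $\cW$ and $P$ extends to a section. Choose a finitely generated ring $A_1\subseteq K$ containing $A_0$ and $\tau(A_0)$, over which $\psi$ extends to an \'etale morphism
\[
\cX_1:=\cX\times_{A_0}A_1\longrightarrow\cX\times_{A_0,\tau}A_1 .
\]
Let $\Psi:\cX_1\to\cX$ be this morphism followed by the projection, and let ${\rm pr}:\cX_1\to\cX$ be the ordinary projection. After enlarging $A_1$ we may assume that it is \'etale over a polynomial ring $\Z[w]$, where $w$ is a finite tuple.

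Apply Theorem~\ref{thm:embed} to $\tau$ and a set of generators of $A_1$. We obtain an odd prime $p$, an integer $L$, and an injection $\iota:R\to\cO$ with $A_1\subseteq R$. By induction, $P_n$ comes from an $R$-point of $\cX_1$ that lies over $\tau^n:A_1\to R$. Let $y_n\in\cX_1(\cO)$ be the image of this point under $\iota$. Then
\begin{equation}\label{eq:yn}
\Psi(y_n)={\rm pr}(y_{n+1}),\qquad w(y_n)=\iota(\tau^n(w)).
\end{equation}
The ideal of $\cW$ pulls back along the $R$-point to an ideal of $R$. Since $R$ injects into both $K$ and $\cO$, we see that $T^nP\in W(K)$ if and only if ${\rm pr}(y_n)\in\cW(\cO)$.

Now we reduce modulo $p$. By Lemma~\ref{lem:A}(ii), the reduction of $\iota\circ\tau^n|_{A_1}$ has period $pL$. So by \eqref{eq:yn}, the reduction $\bar y_{n+1}$ is determined by $\bar y_n$ and the class of $n$ modulo $pL$. The set $\cX_1(k)$ is finite. After discarding finitely many terms, we may therefore assume that $\bar y_n$ is periodic, with a period $N$ that is divisible by $pL$.

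For each $n$ choose a neighborhood of ${\rm pr}(\bar y_n)$ in $\cX$. On it choose a tuple $t_n$ of \'etale coordinates relative to $A_0$, and finitely many generators of the ideal of $\cW$. Make these choices periodic with period $N$. The length of $t_n$ is independent of $n$ because $\psi$ is \'etale. The functions $(t_n,w)$ are \'etale coordinates on $\cX_1$ near $\bar y_n$. Let $(\xi_n,\eta_n)$ be the corresponding coordinates of $y_n$ from Lemma~\ref{lem:coord}. By \eqref{eq:yn} and Lemma~\ref{lem:A}(ii), the entries of $(\eta_n)$ lie in $p\cA_N$.

Let $\Phi_n$ be the expansion of $t_{n+1}\circ\Psi$ at $\bar y_n$, minus the constant $[t_{n+1}(\bar y_{n+1})]$. By \eqref{eq:yn} we have $\Phi_n(0,0)\equiv0\pmod p$ and $\xi_{n+1}=\Phi_n(\xi_n,\eta_n)$. The map $\Psi$ induces an \'etale map from the fiber of $\cX_1$ through $\bar y_n$ to the fiber of $\cX$ through ${\rm pr}(\bar y_{n+1})$. Hence $\partial\Phi_n/\partial\xi$ is invertible at the origin. By Lemma~\ref{lem:driven}, the entries of $(\xi_n)$ lie in $p\cA_{L'}$ for some multiple $L'$ of $N$.

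Finally, evaluate at $y_n$ the chosen generators of the ideal of $\cW$, padding with zeros so that their number is constant. By Lemma~\ref{lem:coord}(ii) and Lemma~\ref{lem:A}(iii) we obtain finitely many sequences in $\cA_{L'}$. Their common zeros are the $n$ with ${\rm pr}(y_n)\in\cW(\cO)$. By Lemma~\ref{lem:A}(iv) these form an SML set.
\end{proof}

\section{Problems for further study}

We close with some questions that our method leaves open.

\begin{Problem}
Let $\delta$ be a derivation of $K$, and let $a_i,b_i\in K$. Is the set of $n$ such that $\sum_ia_i\delta^n(b_i)=0$ an SML set? This is a basic case of the remaining part of \cite[Question 2]{Duarte}.
\end{Problem}

\begin{Problem}
Corollary~\ref{cor:skew} assumes that $\sigma(K)\subseteq K$. An automorphism of $K[\epsilon]/(\epsilon^2)$ need not preserve any coefficient field. Does the corollary hold for every ring automorphism of a finite-dimensional algebra?
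\end{Problem}

\begin{Problem}
Describe the sets in Theorem~\ref{thm:orbit} when $K$ has positive characteristic. The description should include the Frobenius endomorphism, as well as the sets found in \cite{Derksen}.
\end{Problem}

\begin{Problem}
For $\sigma={\rm id}$, Theorem~\ref{thm:etale} without the \'etale hypothesis is the dynamical Mordell--Lang conjecture. Does that conjecture imply its analog for arbitrary $\sigma$?
\end{Problem}

\end{document}
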